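# Removing the Logarithmic Bias of the BKT Exponent via Four-Point Matter-Wave Interferometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a finite two-dimensional (2D) Bose gas, the exponent measured at the Berezinskii-Kosterlitz-Thouless (BKT) transition falls short of 1/4. The deficit decays only as $1/\ell$, where $\ell$ is the logarithm of the probed distance in healing lengths. We show analytically that interference images contain the information needed to remove it. A ratio of four-point to two-point phase correlations is blind to spin waves in any trap and measures the running vortex fugacity, with a universal coefficient that we obtain in closed form. Together with the two-point correlations at the same four positions, it determines the renormalization-group invariant of the transition locally, at one length scale and without fit parameters. The bias of the critical exponent drops from $O(\ell^{-1})$ to $O(\ell^{-3})$, and that of the critical temperature from $O(\ell^{-2})$ to $O(\ell^{-4})$.

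---

A 2D superfluid has phase correlations that decay as $r^{-\eta}$, and vortex pairs unbind when $\eta$ reaches $1/4$ [1,2]. This universal number is hard to observe because the vortex fugacity is only marginally irrelevant at the transition. Correlations at a distance $d$ give $\eta\simeq1/4-1/(8\ell)$, where $\ell=\ln(d/\xi)$ up to a nonuniversal constant and $\xi$ is the healing length [2,3]. The apparent transition temperature is shifted by $O(\ell^{-2})$ [4]. The exponent and its logarithmic correction have recently been proved for the square-lattice XY model [5]. No practical increase of sample size makes the correction negligible.

In ultracold gases the phase is accessible through the interference of two layers [6]. Sunami *et al.* [7] resolved it along a slice of a trapped cloud and corrected for the density profile following Ref. [8]. They located the transition by comparing algebraic and exponential fits, found $\eta_c=0.17(3)$, and attributed the deficit to finite size. The size of that deficit could only be estimated, since it involves the nonuniversal constant. More recently the transition was located from the Binder cumulant of the interference contrast, with a threshold taken from simulation [9].

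Numerical studies can cancel the logarithms by measuring two quantities. Level spectroscopy compares transfer-matrix levels under chosen boundary conditions [10,11], and Hasenbusch combined the Binder cumulant with the correlation length on periodic lattices [12]. A fourth-order helicity modulus has also served as a signature of the transition [13]. These methods use a uniform system with controlled boundaries, which a trapped cloud does not offer.

In this Letter, we carry the idea of level spectroscopy over to local interferometric data. The extra observable is a measure of non-Gaussian phase statistics, of the kind already recorded in one dimension [14]. We calculate its relation to the two-point exponent through two-loop order, including the constants that set the length scale of each observable. This yields the critical point, and the exponent of the infinite system, from the phases at four positions.

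We consider two identical, independent layers in equilibrium, as in Ref. [7]. Their relative phase $\theta_i$ is recorded at points $x_1<x_2<x_3<x_4$ of a slice, with separations $r_{ij}$. We define

$$C_{ij}=\big|\langle e^{i(\theta_i-\theta_j)}\rangle\big|,\qquad C_\pm=\big|\langle e^{i(\theta_1-\theta_3)\pm i(\theta_2-\theta_4)}\rangle\big|,$$

and form

$$Q=\ln\frac{C_+C_-}{C_{13}^2C_{24}^2},\qquad \eta_\times=\frac{\ln\left[C_{14}C_{23}/(C_{13}C_{24})\right]}{2\ln\left[r_{13}r_{24}/(r_{14}r_{23})\right]}. \tag{1}$$

For a pure power law, $C_{ij}\propto r_{ij}^{-2\eta}$, one has $\eta_\times=\eta$.

Three properties of these quantities are exact (see the Supplemental Material for all derivations).

1. $Q$ vanishes for every Gaussian phase field, whatever the trap, the boundary or the linear blurring of the phase.
2. Detection noise that is independent between the four points cancels from $Q$ and $\eta_\times$.
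3. $Q\ge0$ in the Villain model with arbitrary inhomogeneous couplings, as a consequence of an inequality of Regev and Stephens-Davidowitz [15].

At long distances $Q$ is therefore a vortex signal. Let $y$ be the running fugacity, normalized so that $d\eta/d\ell=2\pi^2y^2$. Near the transition we find, to leading order, $Q=4W(z)y^2$, where $z=r_{12}r_{34}/(r_{13}r_{24})$ and

$$W(z)=\frac{(4EK'-\pi)^2+(4E'K-\pi)^2}{2}-\pi^2-\frac{\pi^2}{2}\ln^2\frac{1-z}{z}. \tag{2}$$

Here $K,E$ are the complete elliptic integrals of parameter $z$, and $K',E'$ those of parameter $1-z$. The signal comes from pairs about as large as the set of four points, so vortex cores need not be resolved.

From now on we take the symmetric arrangement with successive gaps $d$, $(\sqrt2-1)d$ and $d$. Gaps of 12, 5 and 12 pixels approximate it to better than 1%. It has $z=1/2$ and

$$W_0\equiv W(1/2)=\frac{\Gamma(1/4)^8}{64\pi^2}-\pi^2\simeq37.40 .$$

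At the transition $y\simeq1/(4\pi\ell)$, so $Q\simeq0.95/\ell^2$.

The renormalization-group (RG) flow conserves a quantity $\tau$ that vanishes linearly at $T_c$. It is negative in the normal phase. In the superfluid it equals $(1/4-\eta_\infty)^2$, where $\eta_\infty$ is the exponent in the thermodynamic limit. Our main result expresses $\tau$ through the measured quantities:

$$\boxed{\;\tau=\delta^2-\Delta^2+O(\lambda^4),\qquad \delta=\tfrac14-\eta_\times,\qquad \Delta=\frac{\pi}{4}\sqrt{\frac{Q}{W_0}}\,(1-b\,\delta).\;} \tag{3}$$

The small parameter $\lambda=\max(|\delta|,\sqrt Q)$ is of order $1/\ell$ near the transition. The constant $b$ is universal:

$$b=2+8\left[\frac52\ln2-\frac{\ln^2(1+\sqrt2)}{\ln2}+\frac{\pi^2(1-\ln2)}{W_0}-\mathcal R\right]=7.55\pm0.04 . \tag{4}$$

The term $\mathcal R$ is an explicit series for which we prove $|\mathcal R|<0.004$. Neither the healing length nor the vortex core energy appears.

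Equation (3) has three consequences. First, the condition $\delta=\Delta$ locates the critical temperature with an error $O(\ell^{-4})$.

Second, the corrected exponent

$$\hat\eta=\eta_\times+\Delta \tag{5}$$

equals $1/4+O(\ell^{-3})$ at the transition. Away from it, $\hat\eta\simeq1/4-\tau/(\delta+\Delta)$, and $\delta+\Delta$ decreases with $d$. Curves of $\hat\eta(T)$ for different $d$ thus cross at $T_c$. The height of the crossing is not imposed by the analysis, so it tests the universal value.

Third, below $T_c$ one has

$$\eta_\infty\simeq\tfrac14-\sqrt{\delta^2-\Delta^2}. \tag{6}$$

The square-root cusp of the infinite system is recovered from data that are smooth in temperature.

In a trap, Eq. (3) refers to the uniform gas at the local chemical potential of the midpoint. Moving the four points along the slice then finds the edge of the superfluid core. Let $R$ be the scale of the inhomogeneity and $\sigma$ the effective imaging resolution. Their effects are $O(d^2/R^2)$ and $O(\sigma^2/d^2)$, up to logarithms. For $d\sim\sqrt{\sigma R}$ both fall as a power of the cloud size, so they do not alter the orders in $1/\ell$ stated above.

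The method has costs. It requires $\sigma\ll d\ll R$, and the cloud of Ref. [7], about 30 μm across with 2.1 μm resolution, leaves no such window. We therefore do not offer a corrected value for that measurement. It also requires good statistics. At a critical point with $\delta=0.03$, Eq. (3) predicts $Q\approx0.09$. With $C_{13}=0.4$, a total of $10^5$ independent samples gives a standard error of about $0.014$ in $Q$.

The integrals behind Eqs. (2) and (4) are evaluated exactly, apart from the bounded term $\mathcal R$. The orders of the remainders rest on the perturbative renormalizability of the Coulomb gas [16,17] and on power counting. They are not claimed as mathematical theorems, and we have not computed their coefficients or tested them by simulation.

In conclusion, the phases at four points determine both running couplings of the BKT flow. Combining them removes the first two orders of the finite-size bias, in both the critical exponent and the critical temperature, with no adjustable constant.

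Larger clouds and box traps [9] are the natural setting for this measurement. The same analysis applies to simulated configurations with any boundary conditions. Since $Q$ responds to vortex pairs of a chosen size, it may also be useful for following their unbinding after a quench.

## Supplemental Material

### Exact properties of the correlation ratio

For Gaussian $X$, $\ln|\langle e^{iX}\rangle|=-\tfrac12\mathrm{Var}\,X$. Hence $Q=0$ follows from

$$\mathrm{Var}(X+X')+\mathrm{Var}(X-X')=2\,\mathrm{Var}X+2\,\mathrm{Var}X'.$$

Independent noise multiplies each correlator by one factor per point. In both ratios of Eq. (1), each point occurs equally often in the numerator and the denominator, so these factors cancel.

For a lattice $\Lambda$ in Euclidean space, let

$$F(p)=\sum_{n\in\Lambda+p}e^{-\pi|n|^2}\Big/\sum_{n\in\Lambda}e^{-\pi|n|^2}.$$

The theorem of Ref. [15] states that $F(p+p')F(p-p')\ge F(p)^2F(p')^2$. Components of $p,p'$ orthogonal to $\Lambda$ cancel from this inequality.

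Consider the Villain model on a finite connected graph with couplings $\mathcal K_e>0$. Fourier expansion of its weights gives $\langle e^{i\sum q_i\phi_i}\rangle=F(n_q)$. Here $\Lambda$ consists of the divergence-free integer currents, $\pi|n|^2=\sum_e n_e^2/2\mathcal K_e$, and $n_q$ is an integer current with divergence $q$. Two-layer correlators are the squares of these, so $Q\ge0$. The inequality was previously applied to integer-valued height models in Ref. [18].

### Vortex expansion

We use complex coordinates and set $d=1$. In the superfluid, the phase $\phi$ of one layer is a Gaussian field plus dilute vortex pairs [2,19]. A pair at $(u,v)$ adds $\arg(x-u)-\arg(x-v)$ to $\phi(x)$. Its weight is $Y|u-v|^{-4-2\varepsilon}d^2u\,d^2v$, where $Y=y^2$ and $\varepsilon=1/(2\eta_\infty)-2$.

For integer charges with $\sum q_i=0$, let $\Phi(u)=\sum q_i\arg(u-x_i)$. To first order in $Y$,

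$$\ln\big\langle e^{i\sum q_i\phi(x_i)}\big\rangle=\eta_\infty\sum_{i<j}q_iq_j\ln r_{ij}-Y\!\iint\frac{1-\cos[\Phi(u)-\Phi(v)]}{|u-v|^{4+2\varepsilon}}\,d^2u\,d^2v, \tag{S1}$$

up to one constant per point. Pairs at the core scale only renormalize the exponent and these constants. Once they are absorbed, the integral is defined by analytic continuation in $\varepsilon$. For the relative phase of two layers, Eq. (S1) is doubled.

Let $\alpha$ and $\beta$ be the values of $\Phi(u)-\Phi(v)$ for the neutral pairs $(x_1,x_3)$ and $(x_2,x_4)$. Using $\cos(\alpha+\beta)+\cos(\alpha-\beta)=2\cos\alpha\cos\beta$, we obtain

$$Q=4YW_\varepsilon,\qquad W_\varepsilon=\iint\frac{(1-\cos\alpha)(1-\cos\beta)}{|u-v|^{4+2\varepsilon}}\,d^2u\,d^2v. \tag{S2}$$

The numerator vanishes as $|u-v|^4$ on the diagonal, and the integral converges for $|\varepsilon|<1$. Its value at $\varepsilon=0$ is $W(z)$. Similarly, up to one constant per point,

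$$\ln C_{ij}=-2\eta_\infty\ln r_{ij}-2YJ_\varepsilon\,r_{ij}^{-2\varepsilon}, \tag{S3}$$

where $J_\varepsilon$ is the integral in Eq. (S1) for charges $\pm1$ at unit distance.

### Four-point integral

At $\varepsilon=0$, both the measure and the angles in Eq. (S2) are Möbius invariant. We send $(x_1,x_2,x_3,x_4)$ to $(e_3,e_2,e_1,\infty)$, with $\sum e_j=0$, $e_1-e_3=1$ and $e_2-e_3=z$.

As for four twist fields [20], we pass to the double cover $u=\wp(s)$, $v=\wp(t)$. This is a torus $\mathbb T$ with periods $2K$ and $2iK'$ and area $A=4KK'$. Let $f_j=\sqrt{\wp-e_j}$, with $f_j\sim1/s$ at the origin. For $\{j,k,l\}=\{1,2,3\}$ one has $f_j'=-f_kf_l$, and the addition theorem reads

$$p_j\equiv f_j(s-t)+f_j(s+t)=\frac{2f_j(s)f_k(t)f_l(t)}{v-u},$$

$$m_j\equiv f_j(s-t)-f_j(s+t)=\frac{2f_j(t)f_k(s)f_l(s)}{v-u}.$$

The product $D=p_jm_j=\wp'(s)\wp'(t)/(u-v)^2$ is independent of $j$, and the measure in Eq. (S2) becomes $|D|^2d^2s\,d^2t$.

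With $\vartheta_j=\arg(m_j/p_j)$, these formulas give $\alpha=\vartheta_1-\vartheta_3$ and $\beta=\vartheta_1+\vartheta_3$ modulo $2\pi$. Therefore

$$(1-\cos\alpha)(1-\cos\beta)=(\cos\vartheta_1-\cos\vartheta_3)^2 .$$

Moreover, $|D|\cos\vartheta_j=\mathrm{Re}\,m_j\bar p_j=|f_j(s-t)|^2-|f_j(s+t)|^2$. The integrand thus reduces to $[H(s-t)-H(s+t)]^2$, with the bounded function

$$H=|\wp-e_1|-|\wp-e_3| .$$

The points $s-t$ and $s+t$ are independent and uniform on $\mathbb T$, and $(s,t)$ covers $(u,v)$ four times. So $W$ is proportional to the variance of $H$:

$$W=\frac12\left[A\int_{\mathbb T}H^2-\Big(\int_{\mathbb T}H\Big)^2\right]. \tag{S4}$$

*Mean of $H$.* We have $\int_{\mathbb T}d^2s=\int d^2u\big/\big(2\prod_j|u-e_j|\big)$. In elliptic coordinates, for large $L$,

$$\int_{|u|<L}\frac{d^2u}{|u-e_k||u-e_l|}=2\pi\ln\frac{4L}{|e_k-e_l|}+o(1). \tag{S5}$$

Hence $\int_{\mathbb T}H=\pi\ln[(1-z)/z]$.

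*Mean of $H^2$.* Let $G$ be the Green function on $\mathbb T$ with zero mean. It satisfies $\nabla^2G=-2\pi/A$ away from the origin, and $G=\ln|s|+G_0+o(1)$ near it. Put $Z=2\partial G$. Then $\bar\partial Z=-\pi/A$, and $\wp-e_j=-\partial Z-c_j$ with constants $c_j$.

On the line $s=t+iK'$ with real $t$, we have $\wp-e_1=-\mathrm{dn}^2t$. Integrating over one period and using the periodicity of $Z$ gives $c_1=E/K-\pi/A$. Since $c_3=c_1-1$, Legendre's relation gives

$$Ac_1=4EK'-\pi,\qquad Ac_3=\pi-4E'K .$$

Now $H^2=|\wp-e_1|^2+|\wp-e_3|^2-2|f_2'|^2$. With $\Psi=|Z|^2-|f_2|^2$, this becomes

$$H^2=\tfrac12\nabla^2\Psi+2(c_1+c_3)\,\mathrm{Re}\,\partial Z+c_1^2+c_3^2-2\pi^2/A^2 . \tag{S6}$$

We integrate outside a small disc around the origin. There $\Psi$ is a function of $\arg s$ plus $O(|s|^2)$, so the first term gives no flux. The second term vanishes because $\oint d\bar s/s=0$. Thus $A\int_{\mathbb T}H^2=A^2(c_1^2+c_3^2)-2\pi^2$, and Eq. (S4) yields Eq. (2).

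### Two-point integral

We map to a cylinder by $u=1/(1-e^{\zeta})$ and $v=1/(1-e^{\zeta+w})$, with $w=\chi+i\varphi$. Writing $S(\zeta)=|2\sinh(\zeta/2)|$, we have for small negative $\varepsilon$

$$J_\varepsilon=\int d^2w\,\frac{1-\cos\varphi}{S(w)^{4+2\varepsilon}}\,M(w),\qquad M(w)=\int d^2\zeta\,[S(\zeta)S(\zeta+w)]^{2\varepsilon}.$$

The function $\ln S(\zeta)-|\mathrm{Re}\,\zeta|/2$ decays exponentially and has zero angular mean. Therefore

$$M=2\pi e^{\varepsilon|\chi|}\big(|\chi|-1/\varepsilon\big)+O(\varepsilon^2)=-\frac{2\pi}{\varepsilon}\big[1+O(\varepsilon^2)\big].$$

The remaining integral is a complex beta function [21]. By analytic continuation,

$$B_q\equiv\int\frac{\cos q\varphi\;d^2w}{S(w)^{4+2\varepsilon}}=\pi\,\frac{\Gamma(-1-\varepsilon)}{\Gamma(2+\varepsilon)}\,\frac{\Gamma\big(1+\frac{q+\varepsilon}2\big)^2}{\Gamma\big(\frac{q-\varepsilon}2\big)^2}.$$

Up to $O(\varepsilon)$, this gives $B_0=0$, $B_1=\pi/(4\varepsilon)-\pi\ln2$ and $B_2=\pi/\varepsilon-\pi$. Hence

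$$J_\varepsilon=\frac{\pi^2}{2\varepsilon^2}\,(1-2\varepsilon\ln4)+O(1). \tag{S7}$$

We insert Eqs. (S3) and (S7) into Eq. (1), with $r_{13}=r_{24}=\sqrt2$ and $r_{14}=1/r_{23}=1+\sqrt2$. The result is

$$\eta_\infty-\eta_\times=\frac{\pi^2Y}{\varepsilon}\big[1-2\varepsilon\ell_\eta+O(\varepsilon^2)\big],\qquad \ell_\eta=\frac94\ln2-\frac{\ln^2(1+\sqrt2)}{\ln2}. \tag{S8}$$

Two checks are available.

- For charges $\pm2$, the same steps give $J_\varepsilon=2\pi^2(1-\varepsilon)/\varepsilon^2+O(1)$. This agrees with the expansion of the known second-order coefficient for the XXZ chain, Eq. (2.51) of Ref. [22].
- As $z\to0$, $W$ is dominated by a cylinder of length $\ln(1/z)$ on which $\alpha=\beta=\varphi$. This gives $W\simeq2\pi(\tfrac12B_2-2B_1)\ln(1/z)=\pi^2(\ln16-1)\ln(1/z)$, in agreement with Eq. (2).

### Mean size of the detected pairs

We write $W_\varepsilon=W_0[1-2\varepsilon\ell_Q+O(\varepsilon^2)]$. Then $\ell_Q$ is the mean logarithm of the physical pair size, under the weight $[H(s-t)-H(s+t)]^2$.

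For $z=1/2$ the torus is square. We have $e_2=0$, $c_1=-c_3=1/2$, $\int_{\mathbb T}H=0$ and $\int_{\mathbb T}H^2=2W_0/A$.

Let $X(s)$ be the physical position, with poles at $\pm s_0$, and let $\wp(\omega_j)=e_j$. The inversion that exchanges $x_1\leftrightarrow x_4$ and $x_2\leftrightarrow x_3$ acts as $s\to s+\omega_3$. It fixes $X=\infty$, so $2s_0\equiv\omega_3$. Comparing zeros and poles gives

$$\ln|X(s)-X(t)|=G(s-t)+G(s+t)-P(s)-P(t)+c, \tag{S9}$$

where $P(s)=G(s-s_0)+G(s+s_0)$. We average the three kinds of term in turn.

*The constant.* We use two identities:

$$G(2s)=G(s)+\sum_jG(s+\omega_j),$$

$$\ln|\wp-e_j|=2G(s-\omega_j)-2G(s)+\tfrac12\ln|(e_j-e_k)(e_j-e_l)|.$$

In the first, both sides have the same Laplacian and zero mean. In the second, the constant follows from $[\wp(s)-e_j][\wp(s+\omega_j)-e_j]=(e_j-e_k)(e_j-e_l)$.

Letting $s\to0$ in both gives $G_0=0$ and $G(\omega_1)=G(\omega_3)=\tfrac14\ln2$. Adding Eq. (S9) for the pairs $(x_1,x_2)$ and $(x_3,x_4)$ gives $0=4G(\omega_1)-2G(\omega_3)+2c$. So $c=-\tfrac14\ln2$.

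*The terms $G(s\mp t)$.* Together they contribute $\int GH^2\big/\int H^2$. By Eq. (S6) and Green's identity,

$$\int_{\mathbb T}GH^2=\pi\Big[\Psi(0)-A^{-1}\!\int_{\mathbb T}\Psi\Big].$$

Here $Z=1/s-\pi\bar s/A+O(s^3)$ and $f_2=1/s+O(s^3)$, so $\Psi(0)=-2\pi/A$.

Outside a disc of radius $\rho\to0$, partial integration gives $\int|Z|^2=\int|\nabla G|^2=-2\pi\ln\rho$. Equation (S5) gives $\int|f_2|^2=\pi\ln(4/\rho^2)$. Thus $\int_{\mathbb T}\Psi=-2\pi\ln2$, and the contribution is $-\pi^2(1-\ln2)/W_0$.

*The terms $P$.* Let $H_{mn}$ be the Fourier coefficients of $H$, and let $V=\sum|H_{mn}|^2$. Those of $G$ are $-1/[2\pi(m^2+n^2)]$. Averaging over $t$ and then over $s$, with $2s_0\equiv\omega_3$, gives the contribution

$$\mathcal R=-\frac1{2\pi V}\sum_{(m,n)\ne0}\frac{(-1)^n|H_{mn}|^2}{m^2+n^2}. \tag{S10}$$

The symmetries $H(is)=-H(s)$ and $H(\bar s)=H(s)$ imply $H_{mn}=-H_{nm}=H_{-m,n}$. Terms with $m+n$ odd therefore cancel in pairs, and terms with $|m|=|n|$ vanish. The remaining terms have $m+n$ even and $m^2+n^2\ge4$.

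To bound their weight, note that $\wp(s+\omega_2)=-1/(4u)$, so $H(s+\omega_2)=-H(s)/(2|u|)$. With $u=\tfrac12\cosh(\chi+i\varphi)$ we have $H=-\cos\varphi$, and

$$\int_{\mathbb T}H(s)H(s+\omega_2)=-\int_0^\infty\!d\chi\int_0^{2\pi}\!\frac{\cos^2\varphi\,d\varphi}{\sinh^2\chi+\cos^2\varphi}=-2\pi\ln2 .$$

The terms with $m+n$ even thus carry a fraction $\tfrac12(1-\pi A\ln2/W_0)<0.1$ of $V$, where $A=4K^2\simeq13.750$. It follows that $|\mathcal R|<0.1/(8\pi)<0.004$.

Collecting the three contributions,

$$\ell_Q=-\tfrac14\ln2-\frac{\pi^2(1-\ln2)}{W_0}+\mathcal R. \tag{S11}$$

### Critical exponent and critical temperature

We use the known two-loop flow [16], in the canonical form of Ref. [17]:

$$\frac{dg_\perp}{d\ell}=-g_\parallel g_\perp,\qquad \frac{dg_\parallel}{d\ell}=-g_\perp^2\big(1+\tfrac32g_\parallel\big).$$

It conserves $64\tau=g_\parallel^2-g_\parallel^3-g_\perp^2+O(g^4)$. On the fixed line $g_\perp=0$, one has $g_\parallel=\varepsilon$ and $8(1/4-\eta_\infty)=\varepsilon/(1+\varepsilon/2)$. So $\tau=(1/4-\eta_\infty)^2$ to this order.

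The normalization of the field cancels from $\delta$ and $Q$. By renormalizability, both are therefore power series in the couplings at scale $d$, and vortex neutrality makes them even in $g_\perp$. They begin as $8\delta=g_\parallel+O(g^2)$ and $Q\propto g_\perp^2[1+O(g)]$. Eliminating the couplings gives, on both sides of the transition,

$$\tau=\delta^2-Q(\kappa_0+\kappa_1\delta)+O(\lambda^4). \tag{S12}$$

There is no $\delta^3$ term, because $\eta_\times=\eta_\infty$ when $Q=0$.

The constants $\kappa_0$ and $\kappa_1$ can be fixed in the regime $g_\perp\ll g_\parallel$, where Eq. (S1) applies. To first order in $Y$, we use $(1/4-\eta_\infty)/\varepsilon=\eta_\infty/2$ together with Eqs. (S2) and (S8):

$$\frac{\delta^2-\tau}{Q}=\frac{\pi^2\eta_\infty}{4W_0}\big[1-2\varepsilon(\ell_\eta-\ell_Q)+O(\varepsilon^2)\big].$$

Substituting $\eta_\infty\simeq(1-4\delta)/4$ and $\varepsilon\simeq8\delta$ gives

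$$\kappa_0=\frac{\pi^2}{16W_0},\qquad \kappa_1=-2b\kappa_0,\qquad b=2+8(\ell_\eta-\ell_Q).$$

With Eqs. (S8) and (S11), these are Eqs. (3) and (4).

On the critical trajectory, $\delta\simeq\Delta\simeq1/(8\ell)$. The remainder in Eq. (S12) is then $O(\ell^{-4})$. Since $\tau\propto T_c-T$, the zero of $\delta^2-\Delta^2$ is displaced by the same order. At the true critical point,

$$\hat\eta-\tfrac14=\frac{\Delta^2-\delta^2}{\Delta+\delta}=O(\ell^{-3}).$$

### Effect of the trap

Let the stiffness $\mathcal K=1/(2\pi\eta)$ vary on the scale $R$. In terms of $\sqrt{\mathcal K}\,\phi$, the spin-wave energy is that of a free field in the potential $\nabla^2\sqrt{\mathcal K}/\sqrt{\mathcal K}=O(R^{-2})$. The phase covariance at separation $r\ll R$ is therefore

$$-\sqrt{\eta(x)\eta(x')}\,\ln\frac rR+G_{\rm reg}(x,x')+O\Big(\frac{r^2}{R^2}\ln\frac Rr\Big),$$

where $G_{\rm reg}$ is smooth on the scale $R$.

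This Gaussian part drops out of $Q$ exactly. In $\eta_\times$, the single-point variances cancel, as do the constant and linear parts of $G_{\rm reg}$. The gradient of $\eta$ cancels because the four points are symmetric about their midpoint. The error is $O[(d/R)^2\ln(R/d)]$.

The same symmetry removes terms linear in the gradients from the vortex contribution. Pairs that extend beyond $R$ contribute $O(d^2/R^2)$, from the tail of the weight $|u-v|^{-4}$.

Near the edge of the superfluid core, $R$ should be taken as the distance over which $\tau$ changes by $\ell^{-2}$. This is smaller than the cloud only by a power of $\ell$.

### Effect of finite imaging resolution

The fitted phase factor is a nonlinear function of both fields within a distance $\sigma$. This length includes the optical resolution, the slice thickness, the healing length and the diffraction length $\sqrt{\hbar t_{\rm TOF}/m}$ of the expansion.

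The fitted factor transforms as $e^{i\theta}$ under phase rotations. Its operator expansion therefore starts with a constant times $e^{i\theta}$, and that constant cancels from Eq. (1). Inversion-symmetric imaging excludes terms with one gradient. The next operators are higher in dimension by two and give corrections $O(\sigma^2/d^2)$, up to logarithms. Irrelevant terms in the energy enter at the same order [17].

### Statistical error

We estimate the sampling error in the spin-wave approximation. The variables $X=\theta_1-\theta_3$ and $X'=\theta_2-\theta_4$ are then independent, because $r_{12}r_{34}=r_{14}r_{23}$.

Let $C=C_{13}=C_{24}$. To linear order, one sample contributes

$$2\Big(\frac{\cos X}{C}-1\Big)\Big(\frac{\cos X'}{C}-1\Big)$$

to the fluctuation of $Q$. Since $\mathrm{Var}(\cos X)=(1-C^2)^2/2$, the standard error of $Q$ from $N$ independent samples is $(1-C^2)^2/(C^2\sqrt N)$. Each $\ln C_{ij}$ entering $\eta_\times$ has standard error $(1-C_{ij}^2)/(C_{ij}\sqrt{2N})$.

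## References

[1] V. L. Berezinskii, Sov. Phys. JETP **34**, 610 (1972).

[2] J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973); J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974).

[3] H. Weber and P. Minnhagen, Phys. Rev. B **37**, 5986 (1988).

[4] S. T. Bramwell and P. C. W. Holdsworth, Phys. Rev. B **49**, 8811 (1994).

[5] OpenAI, "The critical correlation exponent of the planar XY model" and "The critical logarithmic correction for the planar XY model," preprints at github.com/openai/math (2026).

[6] Z. Hadzibabic, P. Krüger, M. Cheneau, B. Battelier, and J. Dalibard, Nature **441**, 1118 (2006).

[7] S. Sunami *et al.*, Phys. Rev. Lett. **128**, 250402 (2022); arXiv:2108.08840.

[8] I. Boettcher and M. Holzmann, Phys. Rev. A **94**, 011602(R) (2016).

[9] A. Beregi, E. Chang, E. Rydow, C. J. Foot, and S. Sunami, arXiv:2601.16204.

[10] K. Okamoto and K. Nomura, Phys. Lett. A **169**, 433 (1992); K. Nomura, J. Phys. A **28**, 5451 (1995).

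[11] A. Ueda and M. Oshikawa, Phys. Rev. B **104**, 165132 (2021).

[12] M. Hasenbusch, J. Stat. Mech. (2008) P08003.

[13] P. Minnhagen and B. J. Kim, Phys. Rev. B **67**, 172509 (2003).

[14] T. Schweigler *et al.*, Nature **545**, 323 (2017).

[15] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[16] D. J. Amit, Y. Y. Goldschmidt, and G. Grinstein, J. Phys. A **13**, 585 (1980).

[17] A. Pelissetto and E. Vicari, Phys. Rev. E **87**, 032105 (2013).

[18] M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.

[19] J. V. José, L. P. Kadanoff, S. Kirkpatrick, and D. R. Nelson, Phys. Rev. B **16**, 1217 (1977).

[20] L. Dixon, D. Friedan, E. Martinec, and S. Shenker, Nucl. Phys. B **282**, 13 (1987).

[21] Vl. S. Dotsenko and V. A. Fateev, Nucl. Phys. B **251**, 691 (1985).

[22] S. Lukyanov and V. Terras, Nucl. Phys. B **654**, 323 (2003); arXiv:hep-th/0206093.
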